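\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}

\title[Short time regularization from Galilean invariance]{Short time regularization for kinetic equations with fractional collision kernel, from Galilean invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the short time regularization estimates of H\'erau, Tonon and Tristani for the fractional Kolmogorov equation and the linearized Boltzmann equation without cutoff. It rests on the energy inequality and on Galilean invariance. We also show that the Boltzmann estimates require a velocity weight of order $k>7/2$.
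\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

\subsection{Models}
We study the Cauchy problem
\begin{equation}\label{eq:main}
\partial_tf+v\cdot\nabla_xf=Lf,\qquad f|_{t=0}=f_0,\qquad (x,v)\in\T^d\times\R^d,
\end{equation}
for two collision operators $L$ of order $2s$ in velocity.

\subsubsection{Fractional Kolmogorov equation}
Here $s\in(0,1]$ and
\begin{equation}\label{eq:FK}
L=-(1-\Delta_v)^s.
\end{equation}

\subsubsection{Linearized Boltzmann equation}
Here $d=3$, $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$, and\footnote{One display of \cite{HTT} defines $L$ with the opposite sign. This is a misprint: the operator studied there is \eqref{eq:LB}.}
\begin{equation}\label{eq:LB}
Lf=Q(\mu,f)+Q(f,\mu),\qquad Q(g,f)=\int_{\R^3\times\Sp^2}B\,(g'_*f'-g_*f)\dd\sigma\dd v_* .
\end{equation}
Stars and primes denote evaluation at $v_*$, $v'=\frac12(v+v_*+|v-v_*|\sigma)$ and $v_*'=v+v_*-v'$. If $\theta$ is the angle between $v-v_*$ and $\sigma$, the kernel is supported in $\theta\le\pi/2$, where
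\[
B=|v-v_*|^\gamma\, b(\cos\theta),\qquad \beta(\theta):=2\pi\sin\theta\; b(\cos\theta)\approx\theta^{-1-2s},\qquad \gamma>0,\quad 0<s<\tfrac12 .
\]
We shall often use that $\int\theta\beta(\theta)\dd\theta<\infty$.

\subsection{Notations}
We write $\jp v=(1+|v|^2)^{1/2}$ and $T_hf=f(\cdot+h)$. The Fourier variables of $x$ and $v$ are $\xi$ and $\eta$. For $r,a,k\in\R$, the norm of $f$ in $H^{r,a}(\jp v^k)$ is the $L^2$ norm of $\jp\xi^r\jp\eta^a\widehat{\jp v^kf}$, and we omit the weight when $k=0$.

For functions of $v$ alone, the spaces $L^p_j$, $W^{1,p}_j$ and $H^a_j$ carry the norm of $\jp v^jf$ in $L^p$, $W^{1,p}$ and $H^a$. The norm and scalar product of $L^2_j$ are $\|\cdot\|_j$ and $(\cdot,\cdot)_j$. We set $L^2_\infty=\bigcap_jL^2_j$, and $\cS$ is the Schwartz class. Constants in $\lesssim$ and $\approx$ never depend on $\xi$ or on $t\in(0,1]$.

\subsection{Main results and known results}

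\subsubsection{Fractional Kolmogorov equation}
The first result is \cite[Theorem 1.1]{HTT}.

\begin{thm}\label{thm:FK}
Let $r\in\R$ and let $f$ solve \eqref{eq:main}, \eqref{eq:FK}. For $t\in(0,1]$,
\[
t^{1/2}\|f(t)\|_{H^{r,s}}+t^{1/2+s}\|f(t)\|_{H^{r+s,0}}\lesssim\|f_0\|_{H^{r,0}} .
\]
\end{thm}

It follows at once from the explicit solution, which is well known; see Morimoto and Xu \cite{MX}. We include the computation because it suggests the argument in the Boltzmann case.

\subsubsection{Linearized Boltzmann equation without cutoff}
For $f_0\in\cS$, each Fourier mode of \eqref{eq:main}, \eqref{eq:LB} has a unique rapidly decaying solution of finite energy (Lemma~\ref{lem:L1}). The solution for other data is obtained by density.

\begin{thm}\label{thm:B}
Let $r,k'\in\R$ and
\begin{equation}\label{eq:k}
k>\max\Big(\frac72,\ 3+\frac\gamma2,\ k'+\frac32\Big).
\end{equation}
The solution of \eqref{eq:main}, \eqref{eq:LB} satisfies, for $t\in(0,1]$,
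\begin{align*}
\|f(t)\|_{H^{r,s}(\jp v^{k'})}&\lesssim t^{-1/2}\|f_0\|_{H^{r,0}(\jp v^k)},\\
\|f(t)\|_{H^{r,0}(\jp v^{k'})}&\lesssim t^{-1/2}\|f_0\|_{H^{r,-s}(\jp v^k)},\\
\|f(t)\|_{H^{r+s,0}(\jp v^{k'})}&\lesssim t^{-1/2-s}\|f_0\|_{H^{r,0}(\jp v^k)},\\
\|f(t)\|_{H^{r,0}(\jp v^{k'})}&\lesssim t^{-1/2-s}\|f_0\|_{H^{r-s,0}(\jp v^k)}.
\end{align*}
\end{thm}

The spaces $H^{r,-s}(\jp v^k)$ and $H^{r-s,0}(\jp v^k)$ are the duals of $H^{r,s}(\jp v^k)$ and $H^{r+s,0}(\jp v^k)$ with respect to $H^{r,0}(\jp v^k)$. These are therefore the four estimates of H\'erau, Tonon and Tristani \cite[Theorem 1.2]{HTT}, who state them for $r\in\mathbb N$, $k'\ge0$ and
\begin{equation}\label{eq:kHTT}
k>\max\big(\gamma/2+3+2\max(1,r)s,\ k'+\gamma+5/2\big).
\end{equation}
If $\gamma+4s\ge1$, which includes all hard inverse power laws, then \eqref{eq:kHTT} implies \eqref{eq:k}. If $\gamma+4s<1$, then \eqref{eq:kHTT} may also allow values $k\le7/2$; take for instance $\gamma=s=1/10$ and $r=k'=0$. These are the only cases of their statement that Theorem~\ref{thm:B} does not cover, and in these cases the statement is false.

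\begin{prop}\label{prop:sharp}
If $k\le7/2$ and $k'\ge0$, each of the four estimates of Theorem~\ref{thm:B} fails.
\end{prop}

The nonlinear theory of \cite{HTT2} is set in spaces with much larger $k$.

The proof in \cite{HTT,HTT2} adapts the Lyapunov functional of H\'erau \cite{H}. It uses the symbolic estimates of Alexandre, H\'erau and Li \cite{AHL}, a Wick calculus with a large parameter, and a separately established bound on the semigroup. Alonso, Morimoto, Sun and Yang \cite{AMSY} obtain regularization by a Fourier multiplier method, for $k>(5\gamma+37)/2$. The closest work in spirit is that of Chen, Li and Xu \cite{CLX}. With Gaussian weights, they prove Gevrey estimates by means of time-dependent combinations of $\nabla_x$ and $\nabla_v$, starting from known smoothness of the solution and with larger powers of $1/t$. They also discuss the multiplier $\int_0^t\jp{\eta+\tau\xi}^{2s}\dd\tau$, whose analogue for $s=1$ is used in \cite{CaoLX}. For short proofs of time-integrated transfer of regularity, see \cite{A,N}.

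Our proof produces this multiplier without commuting it with anything. A Galilean boost of size $h$ changes the equation only by translating $\mu$, so it commutes with the flow up to $O(|h|)$. Hence $\jp{\eta+\tau\xi}^s\hat f(t)$ is controlled by the $H^s_v$ norm at time $t-\tau$. Integrating in $\tau$ and using the energy inequality gives both rates (Lemma~\ref{lem:crit}). The hypothesis of this argument is self-dual, so it gives the dual estimates as well. Integration over an intermediate time is a familiar device in the Bakry--\'Emery theory of gradient bounds \cite{BGL}.

We quote no estimate on the collision operator. Beyond elementary Fourier analysis, the only tool is Lions' existence theorem for parabolic variational problems. The bounds of Section~\ref{sec:tech} are known in substance \cite{ADVW,AMUXY,GS,He}, and we give short direct proofs, one of them by a chaining argument of a kind used for nonlocal forms \cite{CS}. The $L^1$ step is Povzner's argument, as used for linearized operators in \cite{GMM,T}, combined with a perturbation argument of Miyadera--Voigt type.

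\subsection{Outline of the paper}
Section~\ref{sec:FK} contains the proof of Theorem~\ref{thm:FK} and the regularization criterion. In Section~\ref{sec:B} we deduce Theorem~\ref{thm:B} from a statement on the principal part of the operator, which is proved in Section~\ref{sec:U}. Section~\ref{sec:sharp} proves Proposition~\ref{prop:sharp}.

\section{The fractional Kolmogorov equation}\label{sec:FK}

\subsection{Proof of Theorem~\ref{thm:FK}}
The function $(\eta,\zeta)\mapsto\int_0^1|\eta+\tau\zeta|^{2s}\dd\tau$ is continuous, homogeneous of degree $2s$, and positive away from the origin. Taking $\zeta=t\xi$, we get for $t\le1$
\begin{equation}\label{eq:psi}
\psi:=\int_0^t\jp{\eta+\tau\xi}^{2s}\dd\tau\gtrsim t\jp\eta^{2s}+t^{1+2s}\jp\xi^{2s}.
\end{equation}
The solution is $\hat f(t,\xi,\eta)=e^{-\psi}\hat f_0(\xi,\eta+t\xi)$. Since $\psi e^{-2\psi}\le1$, the theorem follows from Plancherel's formula. \qed

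\subsection{A regularization criterion}
For $0<s<1$, scaling gives the usual equivalence
\begin{equation}\label{eq:gag}
1+\int_{|h|\le1}|e^{ih\cdot\zeta}-1|^2\frac{\dd h}{|h|^{d+2s}}\approx\jp\zeta^{2s},\qquad\zeta\in\R^d .
\end{equation}
The next lemma replaces the explicit solution.

\begin{lem}\label{lem:crit}
Let $0<s<1$, $j\in\R$ and $\xi\in\R^d$. Let $U(t)$ be a strongly continuous semigroup on $L^2_j$ such that, in operator norm,
\begin{equation}\label{eq:boost}
\|U(t)\|\le M,\qquad\|e^{ith\cdot\xi}T_hU(t)-U(t)T_h\|\le M|h|\qquad(t\le1,\ |h|\le1).
\end{equation}
Then $u(t)=U(t)u_0$ satisfies, for $t\le1$,
\[
t\|u(t)\|_{H^s_j}^2+t^{1+2s}\jp\xi^{2s}\|u(t)\|_j^2\le C_{M,j,s,d}\int_0^t\|u(\tau)\|_{H^s_j}^2\dd\tau .
\]
\end{lem}

\begin{proof}
Conjugation by $\jp v^j$ changes $T_h$ by an operator of norm $O(|h|)$, so we may assume $j=0$. Since $u(t)=U(\tau)u(t-\tau)$, we have
\[
\|(e^{i\tau h\cdot\xi}T_h-1)u(t)\|_0\le M\|(T_h-1)u(t-\tau)\|_0+M|h|\,\|u(t-\tau)\|_0 .
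\]
Square this and integrate against $|h|^{-d-2s}\dd h$ on $|h|\le1$. By \eqref{eq:gag} and $\|U(\tau)\|\le M$,
\[
\int\jp{\eta+\tau\xi}^{2s}|\hat u(t,\eta)|^2\dd\eta\lesssim\|u(t-\tau)\|_{H^s}^2 .
\]
Now integrate over $\tau\in(0,t)$ and use \eqref{eq:psi}.
\end{proof}

\section{The Boltzmann equation without cutoff}\label{sec:B}

\subsection{Splitting of the operator}
We take the Fourier transform in $x$ and fix $\xi$. The equation becomes
\begin{equation}\label{eq:mode}
\partial_tf+iv\cdot\xi f=Q(\mu,f)+Q(f,\mu).
\end{equation}
The last term will be treated as a source. For rough functions, $Q$ is understood through the weak formulation $\int Q(g,f)\varphi=\int Bg_*f(\varphi'-\varphi)$.

From now on we write
\[
w=v_*,\qquad c=\cos(\theta/2),\qquad\alpha=(3+\gamma)/2 .
\]
The vector $v'-w$ has length $c|v-w|$, makes the angle $\theta/2$ with $v-w$, and is orthogonal to $v'-v$. In particular $|v'-v|\le\theta|v'-w|\le\theta|v-w|$. Thus $\rho=\jp{v'}/\jp v$ satisfies
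\begin{equation}\label{eq:rho}
\rho+\rho^{-1}\lesssim1+\theta|w|,\qquad|\rho^j-1|\lesssim\theta\jp w^{|j|+2}\quad(j\in\R).
\end{equation}

Fix $w$ and $\theta$. Let $\Av_\sigma$ be the average over the $\sigma$ with deviation angle $\theta$, and $\Av_\omega$ the average over the unit vectors $\omega\perp v-w$. In polar coordinates centered at $w$, exchange the two directions and rescale the radius by $c$. This gives the regular change of variables of \cite{ADVW}, valid also for $\gamma=0$:
\begin{equation}\label{eq:cv}
\int|v-w|^\gamma\Av_\sigma F(v,v')\dd v=c^{-2\alpha}\int|v-w|^\gamma\Av_\omega F(\tilde v,v)\dd v,
\end{equation}
where $\tilde v=v+\tan(\theta/2)\,\omega\wedge(v-w)$. Applied to the weak formulation, it yields
\begin{equation}\label{eq:q}
Q(g,f)=\iint g(w)\beta(\theta)\,q_{w,\theta}f\dd\theta\dd w,\qquad q_{w,\theta}f(v)=|v-w|^\gamma\big(c^{-2\alpha}\Av_\omega f(\tilde v)-f(v)\big).
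\end{equation}

\subsection{Study of the source term}
By a \emph{weight} we mean a positive function $m$ that is a linear combination of powers $\jp v^\ell$ with $\ell\ge1$. We set
\[
M_1m(v)=\int B\mu_*(m'-m)\dd\sigma\dd v_*,\qquad M_2m(v)=\int B\mu_*(m_*'-m_*)\dd\sigma\dd v_* .
\]
For $m=\jp v^\ell$, both differences are $O(\theta\jp v^\ell\jp{v_*}^\ell)$. Hence $M_1m$ and $M_2m$ are locally bounded, and dominated convergence gives, as $|v|\to\infty$,
\begin{equation}\label{eq:pov}
\frac{M_1m}{\jp v^{\ell+\gamma}}\to\int\beta\,\big(\cos^\ell\tfrac\theta2-1\big)\dd\theta,\qquad\frac{M_2m}{\jp v^{\ell+\gamma}}\to\int\beta\sin^\ell\tfrac\theta2\dd\theta .
\end{equation}

\begin{lem}\label{lem:source}
For $\ell\ge1$, $p\in\{1,2\}$ and any weight $m$,
\begin{gather}
\|Q(g,f)\|_{L^p_\ell}\lesssim\|g\|_{L^1_{\ell+\gamma}}\|f\|_{W^{1,p}_{\ell+\gamma+1}},\label{eq:crude}\\
\int|Q(f,\mu)|\,m\le\int|f|\,\nu_+,\qquad\text{where }\ \nu_+:=M_2m+C_m\jp v^{\gamma+1}.\label{eq:gain}
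\end{gather}
\end{lem}

\begin{proof}
By Jensen's inequality, \eqref{eq:rho} and \eqref{eq:cv}, we have for $a\ge0$
\[
\big\||v-w|^a\Av_\omega|f(\tilde v)|\big\|_{L^p_\ell}\lesssim\jp w^a(1+\theta|w|)^\ell\|f\|_{L^p_{\ell+a}}.
\]
We use this in two ways: with $a=\gamma$, or with $a=\gamma+1$ after writing $f(\tilde v)-f(v)$ as an integral of $\nabla f$ along $[v,\tilde v]$. The points of this segment are the points $\tilde v$ for smaller angles. We obtain
\[
\|q_{w,\theta}f\|_{L^p_\ell}\lesssim\min(1,\theta\jp w)\,\jp w^\gamma(1+\theta|w|)^\ell\|f\|_{W^{1,p}_{\ell+\gamma+1}}\lesssim\theta\jp w^{\ell+\gamma}\|f\|_{W^{1,p}_{\ell+\gamma+1}},
\]
and \eqref{eq:crude} follows from \eqref{eq:q}.

Next, $1-\mu(\tilde v)/\mu(v)\le\min\big(1,\frac12(|\tilde v|^2-|v|^2)\big)\le2\jp v|\tilde v-v|$. Therefore $q_{w,\theta}\mu\ge-C\theta\jp w^{\gamma+1}\jp v^{\gamma+2}\mu$, and
\[
\int|q_{w,\theta}\mu|\,m\dd v\le\int(q_{w,\theta}\mu)\,m\dd v+C\theta\jp w^{\gamma+1}.
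\]
The integral of the first term on the right against $\beta\dd\theta$ is $M_2m(w)$, as one sees by exchanging the two particles. This proves \eqref{eq:gain}.
\end{proof}

\subsection{Regularization properties of the principal part}
With $v_*=w$ fixed, set
\[
D_w(f)=\int B|f'-f|^2\dd\sigma\dd v,\qquad N(f)^2=\|f\|_{\gamma/2}^2+\int\mu(w)D_w(f)\dd w .
\]
Let $N_j(f)=N(\jp v^jf)$, and let $V_j$ be the completion of $\cS$ for $N_j$. By Fatou's lemma it is a subspace of $L^2_j$. We solve the equations in the energy class
\[
\cE=\bigcap_{j}\big(C([0,1];L^2_j)\cap L^2(0,1;V_j)\big),
\]
which contains all smooth functions that decay rapidly together with their derivatives. Consider
\begin{equation}\label{eq:princ}
\partial_tu+iv\cdot\xi u=Q(\mu,u)+g,\qquad u(0)=u_0 .
\end{equation}

\begin{prop}\label{prop:U}
There is a semigroup $U(t)$, strongly continuous on $L^2_j$ for every $j>\alpha$, with the following properties.
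\begin{enumerate}
\item If $u_0\in L^2_\infty$ and $g\in\bigcap_jL^2(0,1;L^2_j)$, the unique solution of \eqref{eq:princ} in $\cE$ is
\begin{equation}\label{eq:duh}
u(t)=U(t)u_0+\int_0^tU(t-\tau)g(\tau)\dd\tau .
\end{equation}
\item For $j>\alpha$ and $t\in(0,1]$, we have $\|U(t)u_0\|_j\lesssim\|u_0\|_j$ and
\begin{gather}
t^{1/2}\|U(t)u_0\|_{H^s_{j+\gamma/2}}+t^{1/2+s}\jp\xi^s\|U(t)u_0\|_{j+\gamma/2}\lesssim\|u_0\|_j,\label{eq:primal}\\
t^{1/2}\|U(t)u_0\|_{j+\gamma/2}\lesssim\|u_0\|_{H^{-s}_j}.\label{eq:dual}
\end{gather}
\item If $u_0\in\cS$ and $m$ is a weight, then $u=U(\cdot)u_0$ satisfies $\frac{\mathrm d}{\mathrm dt}\int|u|\,m\le\int|u|\,M_1m$.
\end{enumerate}
\end{prop}

The proof is given in Section~\ref{sec:U}.

\subsection{Proof of Theorem~\ref{thm:B}}
Let $m$ be a weight, and let $\lambda\ge0$ be such that $\nu_-:=\lambda m-M_1m\ge0$. Integrating the inequality in Proposition~\ref{prop:U}(3), we find that the function \eqref{eq:duh} satisfies
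\begin{equation}\label{eq:kato}
e^{-\lambda t}\int|u(t)|\,m+\int_0^te^{-\lambda\tau}\!\int|u|\,\nu_-\dd\tau\le\int|u_0|\,m+\int_0^te^{-\lambda\tau}\!\int|g|\,m\dd\tau .
\end{equation}
This holds first for $u_0\in\cS$ and $g=0$. By density and Fubini's theorem, it then holds for $u_0\in L^2_j$ and $g\in L^1(0,1;L^2_j)$, $j>\alpha$, whenever the right side is finite.

\begin{lem}\label{lem:L1}
For $f_0\in L^2_\infty$, equation \eqref{eq:mode} has a unique solution $f\in\cE$. For $\ell>\max(2,\alpha)$,
\begin{equation}\label{eq:L1}
\sup_{t\le1}\|f(t)\|_{L^1_\ell}\lesssim\|f_0\|_{L^1_\ell},\qquad\int_0^1\|f\|_{L^1_{\ell+\gamma}}\dd t\lesssim\int_0^1\|U(t)f_0\|_{L^1_{\ell+\gamma}}\dd t\lesssim\|f_0\|_{L^1_\ell}.
\end{equation}
\end{lem}

\begin{proof}
Take $m=\jp v^\ell$. Since $\cos^\ell\frac\theta2+\sin^\ell\frac\theta2<1$, the limits \eqref{eq:pov} give $\kappa<1$ and a large $\lambda$ such that $\nu_+\le\kappa\nu_-$ and $\nu_-\approx\jp v^{\ell+\gamma}$. By Lemma~\ref{lem:source} and \eqref{eq:kato}, the operator
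\[
\cK f(t)=\int_0^tU(t-\tau)Q(f(\tau),\mu)\dd\tau
\]
has norm at most $\kappa$ on $L^1(0,1;L^1_{\ell+\gamma})$, equipped with the norm $\int_0^1e^{-\lambda t}\int|f|\nu_-\dd t$. So the equation $f=Uf_0+\cK f$ has the unique solution $f=\sum_n\cK^nUf_0$, which does not depend on $\ell$. Together with \eqref{eq:kato}, this gives \eqref{eq:L1}.

Since $\ell$ is arbitrary, \eqref{eq:crude} shows that $Q(f,\mu)$ is bounded in every $L^2_j$. Thus $f\in\cE$ and $f$ solves \eqref{eq:mode}, by Proposition~\ref{prop:U}(1). Conversely, any solution in $\cE$ satisfies $f=Uf_0+\cK f$.
\end{proof}

By \eqref{eq:k} we can choose $\ell$ with $\max(2,\alpha,k')<\ell<k-3/2$. Then $L^2_k\subset L^1_\ell$. Let $f_0\in\cS$ and $y(t)=\|f(t)\|_{L^1_{\ell+\gamma}}$. By \eqref{eq:crude},
\begin{equation}\label{eq:fin}
f=Uf_0+\cK f,\qquad\|Q(f(t),\mu)\|_\ell\lesssim y(t).
\end{equation}

\smallskip\noindent\emph{Data in $L^2_k$.}
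Lemma~\ref{lem:L1} gives $\int_0^1y\lesssim\|f_0\|_k$. Applied from time $\tau$ with exponent $\ell+\gamma$, it also gives $y(t)\lesssim y(\tau)$ for $\tau\le t$. Hence $ty(t)\lesssim\|f_0\|_k$. Cutting the integral at $t/2$, we obtain
\[
\int_0^t(t-\tau)^{-a}y(\tau)\dd\tau\lesssim t^{-a}\|f_0\|_k\qquad(0\le a<1).
\]
We take $a=1/2$ and $a=1/2+s$, and apply \eqref{eq:primal} with $j=\ell$ in \eqref{eq:fin}. This gives
\begin{equation}\label{eq:res1}
\|f(t)\|_{H^s_\ell}\lesssim t^{-1/2}\|f_0\|_k,\qquad\jp\xi^s\|f(t)\|_\ell\lesssim t^{-1/2-s}\|f_0\|_k .
\end{equation}

\smallskip\noindent\emph{Data in $H^{-s}_k$.}
By \eqref{eq:dual}, $U(t)$ maps $H^{-s}_k$ to $L^2_{k+\gamma/2}$ with norm $O(t^{-1/2})$. Writing $U(t)=U(t/2)^2$ and using \eqref{eq:primal}, we see that it maps $H^{-s}_k$ to $L^2_{k+\gamma}$ with norm $O(t^{-1})$. For small $\varepsilon>0$, H\"older's inequality then gives
\[
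\|U(t)f_0\|_{L^1_{\ell+\gamma}}\lesssim\|U(t)f_0\|_{k+\gamma-\varepsilon}\lesssim t^{-1+\varepsilon/\gamma}\|f_0\|_{H^{-s}_k}.
\]
So $\int_0^1y\lesssim\|f_0\|_{H^{-s}_k}$ by \eqref{eq:L1}, and \eqref{eq:fin} yields
\begin{equation}\label{eq:res2}
\|f(t)\|_\ell\lesssim\|U(t)f_0\|_\ell+\int_0^1y\lesssim t^{-1/2}\|f_0\|_{H^{-s}_k}.
\end{equation}

\smallskip
We may replace $\ell$ by $k'<\ell$ on the left of \eqref{eq:res1} and \eqref{eq:res2}. Multiply these bounds by $\jp\xi^r$, square them and sum over $\xi$. This gives the first three estimates of the theorem. The fourth is the third with $r-s$ in place of $r$. The bounds on $\int_0^1y$ also allow us to pass to the limit in the weak formulation of \eqref{eq:mode}, so the extension by density solves the equation. \qed

\section{Proof of Proposition~\ref{prop:U}}\label{sec:U}

\subsection{Technical lemmas}\label{sec:tech}
In this subsection $f,g\in\cS$, and the estimates extend by density. We denote by $[\cdot]_w$ and $[\cdot,\cdot]_w$ the norm and scalar product of $L^2(|v-w|^\gamma\dd v)$. The value of the exponent $C$ may change from line to line.

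\begin{lem}\label{lem:dir}
We have $\|f\|_{H^s_{\gamma/2}}\lesssim N(f)$ and $D_w(f)\lesssim\jp w^CN(f)^2$.
\end{lem}

\begin{proof}
Let $\Pi(\mathrm da)=|a|^{-3-2s}\dd a$ on the unit ball of $\R^3$, let $\Phi_wv=v+a\wedge(v-w)$, and set
\begin{align*}
E_w&=\iint|v-w|^\gamma|f(\Phi_wv)-f(v)|^2\dd v\,\Pi(\mathrm da),\\
J_y&=\iint\jp u^\gamma|f(u+a\wedge y)-f(u)|^2\dd u\,\Pi(\mathrm da).
\end{align*}
The point $\Phi_wv$ depends only on the projection $p$ of $a$ onto $(v-w)^\perp$. The projection of $\Pi$ has density $C_s|p|^{-2-2s}+O(1)$ on the unit disc. By \eqref{eq:cv}, $D_w(f)$ is the same integral over $p=\tan(\theta/2)\omega$, with a density $\approx|p|^{-2-2s}$. A bounded density contributes $O([f]_w^2)$, again by \eqref{eq:cv}. Hence
\begin{equation}\label{eq:DE}
E_w\lesssim D_w(f)\lesssim E_w+[f]_w^2 .
\end{equation}
In $J_y$, moving the factor $\jp u^{\gamma/2}$ inside the difference creates an error $O(|a|\jp y^C\|f\|_{\gamma/2})$ in $L^2(\mathrm du)$. Plancherel's formula and \eqref{eq:gag} with $\zeta=y\wedge\eta$ therefore give
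\begin{equation}\label{eq:J}
J_y\lesssim\jp y^C\|f\|_{H^s_{\gamma/2}}^2,\qquad\|f\|_{H^s_{\gamma/2}}^2\lesssim\|f\|_{\gamma/2}^2+J_{e_1}+J_{e_2}.
\end{equation}

Now put $u=\Phi_wv$. The map $v\mapsto u$ is affine with Jacobian $1+|a|^2\in[1,2]$, and
\[
|v-w|\le|u-w|\le\sqrt2\,|v-w|,\qquad\Phi_{w-y}v=u+a\wedge y .
\]
We apply the triangle inequality to the three values $f(v)$, $f(u)$, $f(u+a\wedge y)$ in two ways. First,
\[
|f(u+a\wedge y)-f(u)|^2\le2|f(\Phi_wv)-f(v)|^2+2|f(\Phi_{w-y}v)-f(v)|^2 .
\]
Let $|y|=1$. Multiply by $|u-w|^\gamma\mathbf 1_{|u-w|\ge3}$, which is $\lesssim\min(|v-w|,|v-w+y|)^\gamma$, and integrate in $v$, $a$ and $|w|\le4$. The integral of this factor over $|w|\le4$, with $u$ fixed, is $\gtrsim\jp u^\gamma$. So $J_y\lesssim\int_{|w|\le5}E_w\dd w\lesssim N(f)^2$, and the first claim follows from \eqref{eq:J}.

Second, given $w_0$, take $y=w-w_0$ and write
\[
|f(\Phi_{w_0}v)-f(v)|^2\le2|f(\Phi_wv)-f(v)|^2+2|f(u+a\wedge y)-f(u)|^2 .
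\]
Multiply by $\mu(w)|v-w|^\gamma$ and integrate in $v$, $a$ and $w$. Since $\int\mu(w)|v-w|^\gamma\dd w\gtrsim\jp v^\gamma$, we get
\[
\jp{w_0}^{-\gamma}E_{w_0}\lesssim\int\mu(w)\big(E_w+\jp w^\gamma J_{w-w_0}\big)\dd w\lesssim\jp{w_0}^CN(f)^2 .
\]
With \eqref{eq:DE}, this is the second claim.
\end{proof}

\begin{lem}\label{lem:sector}
For fixed $v_*=w$, we have $\big|\int Bf(\bar g'-\bar g)\dd\sigma\dd v\big|\lesssim\jp w^CN(f)N(g)$.
\end{lem}

\begin{proof}
By \eqref{eq:cv}, $R_\theta g=c^\alpha\Av_\sigma g'$ defines a contraction for $[\cdot]_w$. The integral to be estimated equals $-[f,Ag]_w+O([f]_w[g]_w)$, where $A=\int\beta\,(1-R_\theta)\dd\theta$.

The map $g\mapsto e^{\alpha z}g(w+e^z\,\cdot)$ is an isometry onto $L^2(\R_z;L^2(\Sp^2))$. After a Fourier transform in $z$, with dual variable $\lambda$, the operator $R_\theta$ becomes $e^{-i\lambda\delta}\Sigma_\theta$. Here $\delta=-\log c$, and $\Sigma_\theta$ is the mean over circles of angular radius $\theta/2$, a self-adjoint contraction of $L^2(\Sp^2)$. So $A=A_1+iA_2$ with
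\[
A_1(\lambda)=\int\beta\,\big(1-\cos(\lambda\delta)\Sigma_\theta\big)\dd\theta\ge0,\qquad A_2(\lambda)=\int\beta\sin(\lambda\delta)\Sigma_\theta\dd\theta .
\]
Since $\beta\dd\theta\approx\delta^{-1-s}\dd\delta$ on $(0,\frac12\log2]$, scaling gives
\[
\|A_2(\lambda)\|\lesssim|\lambda|^s\lesssim1+\int\beta\,(1-|\cos(\lambda\delta)|)\dd\theta\le1+A_1(\lambda).
\]
By the Cauchy--Schwarz inequality, $|[f,Ag]_w|^2\lesssim[f,(1+A_1)f]_w\,[g,(1+A_1)g]_w$. Finally, \eqref{eq:cv} gives
\[
2[f,A_1f]_w=\int B|c^\alpha f'-f|^2\dd\sigma\dd v\lesssim D_w(f)+[f]_w^2,
\]
and we conclude by Lemma~\ref{lem:dir}.
\end{proof}

\begin{lem}\label{lem:form}
The spaces $V_j$ decrease with $j$, and the translations $T_h$, $|h|\le1$, are uniformly bounded on each $V_j$. For each $j$ there is $n$ such that
\begin{equation}\label{eq:cont}
|(Q(G,f),g)_j|\lesssim\|G\|_{L^1_n}N_j(f)N_j(g).
\end{equation}
For each $j>\alpha$ there is $\kappa>0$ such that
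\begin{equation}\label{eq:coer}
\Re(Q(\mu,f),f)_j\le-\kappa N_j(f)^2+C\|f\|_j^2 .
\end{equation}
\end{lem}

\begin{proof}
Suppose $|\chi|+\jp v|\nabla\chi|\lesssim1$. Every $u\in[v,v']$ satisfies $|v'-v|\le\theta|u-w|$, so $|\chi'-\chi|\lesssim\theta\jp w$. It follows that $N(\chi f)\lesssim N(f)$. Negative powers of $\jp v$ give the first assertion. The second follows by taking $\chi=\jp v^j\jp{v+h}^{-j}$ and using $D_w(T_hf)=D_{w+h}(f)$ with Lemma~\ref{lem:dir}.

With $F=\jp v^jf$ and $H=\jp v^jg$, the weak formulation reads
\[
(Q(G,f),g)_j=\int BG_*F(\rho^j\bar H'-\bar H).
\]
By \eqref{eq:rho} and \eqref{eq:cv}, replacing $\rho^j$ by $1$ creates an error $O(\|G\|_{L^1_n}\|F\|_{\gamma/2}\|H\|_{\gamma/2})$. So \eqref{eq:cont} follows from Lemma~\ref{lem:sector}.

For \eqref{eq:coer}, we integrate against $B\mu_*$ the identity
\[
2\Re F(\rho^j\bar F'-\bar F)=-|c^\alpha F'-c^{-\alpha}\rho^jF|^2+\big(c^{2\alpha}|F'|^2-|F|^2\big)+(c^{-2\alpha}\rho^{2j}-1)|F|^2 .
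\]
The first term gives $-I$, where $I\ge0$ and $N(F)^2\lesssim I+\|F\|_{\gamma/2}^2$ by \eqref{eq:rho}. The second integrates to zero for each $w$ and $\theta$, by \eqref{eq:cv}. For the third, \eqref{eq:rho} and dominated convergence give, as $|v|\to\infty$,
\[
\jp v^{-\gamma}\int B\mu_*(c^{-2\alpha}\rho^{2j}-1)\dd\sigma\dd v_*\to\int\beta\,(c^{2j-2\alpha}-1)\dd\theta<0 .
\]
The third term thus contributes at most $-\kappa'\|F\|_{\gamma/2}^2+C\|F\|_0^2$ for some $\kappa'>0$.
\end{proof}

\subsection{The energy inequality}
We recall Lions' theorem \cite[Chapter 3]{LM}. Let $V\subset H\subset V'$ be a Hilbert triple, and let $P:V\to V'$ be bounded, with $\Re\langle Pu,u\rangle\ge\kappa\|u\|_V^2-C\|u\|_H^2$ for some $\kappa>0$. For $u_0\in H$ and $g\in L^2(0,1;V')$, the problem $\partial_tu+Pu=g$, $u(0)=u_0$ has a unique solution in $L^2(0,1;V)\cap H^1(0,1;V')$. Every function in this space is continuous with values in $H$ and satisfies $\frac{\mathrm d}{\mathrm dt}\|u\|_H^2=2\Re\langle\partial_tu,u\rangle$.

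Let $V_j'$ be the dual of $V_j$ with respect to $L^2_j$. Let $u_0\in L^2_\infty$ and $g\in\bigcap_jL^2(0,1;V_j')$. In \eqref{eq:princ}, first replace $v\cdot\xi$ by its truncation at height $\pm R$. By Lemma~\ref{lem:form}, Lions' theorem applies for each $j>\alpha$, and by uniqueness the solution does not depend on $j$. The imaginary potential drops out of the energy identity, so that
\begin{equation}\label{eq:energy}
\sup_{t\le1}\|u(t)\|_j^2+\int_0^1N_j(u)^2\dd t\lesssim\|u_0\|_j^2+\int_0^1\|g\|_{V_j'}^2\dd t\qquad(j>\alpha),
\end{equation}
uniformly in $R$ and $\xi$. The bound for $j+1$ controls the transport term in $L^2_j$. Hence a weak limit as $R\to\infty$ solves \eqref{eq:princ} and belongs to $\cE$. For the same reason, every solution in $\cE$ satisfies the energy identity and thus \eqref{eq:energy}, which proves uniqueness.

Taking $g=0$ defines $U(t)$, which extends to $L^2_j$ by \eqref{eq:energy}. For $g$ as in Proposition~\ref{prop:U}(1), the right side of \eqref{eq:duh} is a solution, and it lies in $\cE$ by Minkowski's inequality. This proves (1).

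\subsection{Galilean boosts and end of the proof}
Let $u=U(\cdot)u_0$ with $u_0\in\cS$, and let $|h|\le1$. Since $T_hQ(\mu,u)=Q(T_h\mu,T_hu)$, the function $u_h(t)=e^{ith\cdot\xi}T_hu(t)$ belongs to $\cE$ and solves \eqref{eq:princ} with datum $T_hu_0$ and source
\[
g=Q(T_h\mu-\mu,u_h).
\]
By Lemma~\ref{lem:form}, $\|g\|_{V_j'}\lesssim|h|N_j(u)$. We apply \eqref{eq:energy} to $u_h-U(\cdot)T_hu_0$ and then to $u$:
\[
\|u_h(t)-U(t)T_hu_0\|_j^2\lesssim|h|^2\int_0^1N_j(u)^2\dd\tau\lesssim|h|^2\|u_0\|_j^2 .
\]
Thus $U$ satisfies \eqref{eq:boost} on $L^2_j$ for every $j>\alpha$, with $M$ independent of $\xi$.

\smallskip\noindent\emph{Proof of \eqref{eq:primal}.}
By Lemma~\ref{lem:dir} and \eqref{eq:energy}, $\int_0^1\|u\|_{H^s_{j+\gamma/2}}^2\dd t\lesssim\|u_0\|_j^2$. It remains to apply Lemma~\ref{lem:crit} on $L^2_{j+\gamma/2}$.

\smallskip\noindent\emph{Proof of \eqref{eq:dual}.}
Let $U^*(t)$ be the adjoint of $U(t)$ for the unweighted scalar product. It is a strongly continuous semigroup on $L^2_{-j}$. Taking adjoints and changing $h$ to $-h$ shows that it satisfies \eqref{eq:boost} with $-\xi$ in place of $\xi$. Lemma~\ref{lem:dir} gives $\|g\|_{V'_{j+\gamma/2}}\lesssim\|g\|_{H^{-s}_j}$. So by \eqref{eq:duh} and \eqref{eq:energy},
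\[
\Big\|\int_0^1U(\tau)g(\tau)\dd\tau\Big\|_{j+\gamma/2}^2\lesssim\int_0^1\|g\|_{H^{-s}_j}^2\dd\tau .
\]
By duality, $\int_0^1\|U^*(\tau)\varphi\|_{H^s_{-j}}^2\dd\tau\lesssim\|\varphi\|_{-j-\gamma/2}^2$ for $\varphi\in\cS$. Lemma~\ref{lem:crit} now gives $t^{1/2}\|U^*(t)\varphi\|_{H^s_{-j}}\lesssim\|\varphi\|_{-j-\gamma/2}$, which is the dual form of \eqref{eq:dual}.

\smallskip\noindent\emph{Proof of \textup{(3)}.}
For $u_0\in\cS$, \eqref{eq:boost} gives $\|(e^{ith\cdot\xi}T_h-1)u(t)\|_j=O(|h|)$. So for fixed $\xi$, $u$ is bounded in every $H^1_j$, and $\partial_tu$ is bounded in every $L^1_j$ by \eqref{eq:crude}. Formula \eqref{eq:q} shows that $\Re(\overline{\sgn u}\;q_{w,\theta}u)\le q_{w,\theta}|u|$ pointwise. Therefore
\[
\frac{\mathrm d}{\mathrm dt}\int|u|\,m=\Re\int\overline{\sgn u}\;Q(\mu,u)\,m\le\int Q(\mu,|u|)\,m=\int|u|\,M_1m .
\]
This completes the proof of Proposition~\ref{prop:U}. \qed

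\section{Necessity of the condition $k>7/2$}\label{sec:sharp}

We prove Proposition~\ref{prop:sharp}. The reason for the threshold is that collisions carry the kinetic energy to bounded velocities in finite time, so the norm of the datum must control this energy.

Suppose that one of the four estimates holds with $k'\ge0$. Let $f_0\in C_c^\infty(\R^3)$ be nonnegative and independent of $x$. Since $1/2+s<1$, we get
\begin{equation}\label{eq:hyp}
\int_0^1\|f(t)\|_0\dd t\lesssim\|f_0\|_k .
\end{equation}
Let $\delta=\min(1,\gamma)/2$ and $m=2\jp v^2-\jp v^{2-\delta}$. Collisions conserve energy, so $(M_1+M_2)\jp v^2=0$, and
\[
\nu_--\nu_+=\lambda m+(M_1+M_2)\jp v^{2-\delta}-C_m\jp v^{\gamma+1}.
\]
Now $\cos^{2-\delta}\frac\theta2+\sin^{2-\delta}\frac\theta2>1$ and $2-\delta>1$. By \eqref{eq:pov}, for large $\lambda$ we therefore have $\nu_-\ge0$ and $\nu_--\nu_+\gtrsim\jp v^{2+\gamma-\delta}$. Apply \eqref{eq:kato} with $g=Q(f,\mu)$ and use \eqref{eq:gain}. All terms are finite because $f\in\cE$, and we obtain
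\begin{equation}\label{eq:tight}
\int_0^1\|f(t)\|_{L^1_{2+\gamma-\delta}}\dd t\lesssim\|f_0\|_{L^1_2}.
\end{equation}
The quantity $\int f(t)\jp v^2\dd v$ is constant in time, because $(M_1+M_2)\jp v^2=0$ and $f$ decays rapidly. Splitting the velocities at $|v|=R\ge1$ and using \eqref{eq:hyp} and \eqref{eq:tight}, we find
\[
\|f_0\|_{L^1_2}=\int_0^1\!\!\int f\jp v^2\dd v\dd t\le CR^{7/2}\|f_0\|_k+CR^{\delta-\gamma}\|f_0\|_{L^1_2}.
\]
For large $R$ the last term can be absorbed. Thus $\int f_0\jp v^2\lesssim\|f_0\|_k$ for all nonnegative $f_0\in C_c^\infty$. This forces $\jp v^{2-k}\in L^2(\R^3)$, that is, $k>7/2$. \qed

\end{document}
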